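\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cat}{\mathrm{Cat}}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\rank}{rank}

\title[Sketches, tests and compartments]{Sketches, tests and compartments: regions of arbitrary deformations of reflection arrangements}
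\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deshpande and Menon matched the regions of the classical Catalan arrangements with labeled non-nesting partitions, and showed that counting positive compartments gives the coefficients of the characteristic polynomial. We extend the bijection and the statistic to every deformation of every reflection arrangement, with no symmetry or transitivity hypothesis. In the classical types, each labeled symmetric non-nesting partition carries at most $2n-1$ explicit sets of hyperplanes, and it represents a region of a deformation exactly when the deformation meets all of these sets. It follows that a sketch which cannot be improved by at most $2n-1$ moves is the best one in its region. We show that no ordering of the sketches achieves this with $2n-3$ moves.
\end{abstract}

\maketitle

\section{Introduction}

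An \emph{arrangement} $\B$ is a finite set of affine hyperplanes in $\R^n$. Its \emph{flats} are the nonempty intersections of its subsets, including $\R^n$, and its \emph{regions} are the components of the complement of its union. By Whitney's theorem \cite[Theorem 2.4]{Sta}, its \emph{characteristic polynomial} is
\begin{equation}\label{whitney}
\chi_\B(t)=\sum_{S\subseteq\B,\ \bigcap S\neq\emptyset}(-1)^{|S|}\,t^{\dim\bigcap S}.
\end{equation}
We write $(-1)^n\chi_\B(-t)=\sum_j c_j(\B)t^j$. The integers $c_j(\B)$ are non-negative, and they refine the number $r(\B)$ of regions.

\begin{theorem}[\cite{Zas}]\label{zas}
For every arrangement $\B$ in $\R^n$, we have $r(\B)=\sum_j c_j(\B)$.
\end{theorem}

Let $\Phi$ be a finite root system spanning $\R^n$. Its \emph{reflection arrangement} $\A_0$ consists of the hyperplanes $(\alpha,x)=0$ for $\alpha\in\Phi$. A \emph{deformation} of $\A_0$ is any finite set of translates of these hyperplanes. When $\Phi$ is crystallographic, every deformation with integer constants lies in an \emph{extended Catalan arrangement}
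\[
\Cat^m(\Phi)=\{(\alpha,x)=k\mid \alpha\in\Phi,\ k=0,1,\dots,m\}.
\]
In particular, every integer deformation of type $A$, $B$, $C$, $D$ or $BC$ in $\R^n$ lies in $\Cat^m(C_n)$ for some $m$. The regions of $\Cat^m(C_n)$ correspond to labeled symmetric $m$-non-nesting partitions \cite{Ath98,DM}.

The method of sketches and moves studies an arrangement $\B$ inside a larger arrangement $\A$ whose regions are known. We call the regions of $\A$ \emph{sketches}. A \emph{move} passes from a sketch to an adjacent one across a hyperplane of $\A\setminus\B$. The problem is to single out one sketch in each region of $\B$.

Bernardi \cite{Ber} solved this problem for the transitive deformations of the braid arrangement. For the other deformations of the braid arrangement he gave a signed count, which was analyzed further in \cite{BH,GL}. Deshpande and Menon \cite{DM} solved it for the Catalan arrangements of types $B$, $D$ and $BC$ with $m=1$; for type $C$ see also \cite{MN}. For these arrangements and for $\Cat^m(C_n)$, they proved that $c_j$ counts the chosen sketches with $j$ positive compartments. They also chose sketches for the Catalan and Shi threshold arrangements. For the Catalan threshold arrangement, they showed that a sketch which cannot be improved by one or two moves is the best in its region. Their paper closes by asking for an extension of Bernardi's results to arbitrary deformations of all reflection arrangements. We obtain the bijection and the statistic in that generality.

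\begin{theorem}\label{main}
Let $\A$ be a deformation of the reflection arrangement of any finite root system $\Phi$. There is a total order on the sketches, and each sketch $K$ has a number $\pc(K)$ and a list of subsets of $\A$, called its \emph{tests}, such that the following hold for every $\B\subseteq\A$.
\begin{enumerate}
\item A sketch is the first one in its region of $\B$ if and only if $\B$ meets each of its tests. Hence these \emph{$\B$-canonical} sketches are in bijection with the regions of $\B$.
\item The number of $\B$-canonical sketches $K$ with $\pc(K)=j$ is $c_j(\B)$.
\item The number and the sizes of the tests of a sketch are bounded in terms of $\Phi$ alone. If $\Phi=C_n$, a sketch has at most $2n-1$ tests, and a sketch that is not $\B$-canonical can be turned into an earlier one by at most $2n-1$ moves.
\end{enumerate}
For $\A=\Cat^m(C_n)$ with $n\geq2$, there is no total order on the sketches for which $2n-3$ moves suffice for all $\B$.
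\end{theorem}

The order, the tests and the statistic are explicit and do not depend on $\B$. For $\A=\Cat^m(C_n)$, the number $\pc(K)$ counts the compartments of $K$ whose label of least absolute value is positive. In \cite{DM} the sign of a compartment is read from its last label instead. The two statistics have the same distribution on $\Cat^m(C_n)$, but the second one already fails for the Catalan threshold arrangement (Remark \ref{convention}). We also express the coboundary polynomial of every deformation as a sum over sketches, as asked for in \cite[Section 8]{DM}.

Several of our tools have precedents. Sorting regions by an extreme point goes back to Greene and Zaslavsky \cite{GZ}. Geometric statistics with distribution $c_j$ on the regions of an arbitrary arrangement come from generic flags \cite{Yos} and from nearest points \cite{Kab,LP}, and Lofano and Paolini \cite{LP} also order the regions by their nearest points. Our Proposition \ref{count} is a lexicographic version of these results. Goregaokar \cite{Gor} made the nearest point statistic explicit, in terms of acyclic orientations, for sub-arrangements of the undeformed type $B$ arrangement. Proposition \ref{normal} is a signed version of the normal form of Anisimov and Knuth \cite{AK} for partially commuting letters. What we add is that one order, with a short list of tests, selects sketches for all deformations at once and carries the statistic from regions to sketches.

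The paper is organized as follows. Section \ref{method} reduces the problem to finding a suitable order on the chambers of $\A_0$. Section \ref{typeC} gives such an order in type $C$, and Section \ref{classical} spells out the resulting bijection. Section \ref{other} treats all root systems uniformly. Section \ref{stats} is about the statistic, and Section \ref{moves} proves the lower bound on the number of moves.

\section{Sketches, apexes and tests: the general method}\label{method}

Fix $\Phi$ and a deformation $\A$. The regions of $\A_0$ are called \emph{chambers}. Choose linear coordinates $x_1,\dots,x_n$ such that each hyperplane $x_i=0$ belongs to $\A_0$. One may pair $x$ with the simple roots; in type $C$ we use the standard coordinates.

For two regions $K,K'$ of an arrangement, let $S(K,K')$ be the set of its hyperplanes that separate them. A generic segment from $K$ to $K'$ crosses exactly these hyperplanes, one at a time.

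\subsection{Apexes}

A nonzero vector $d$ has \emph{lead} $i$ if $d_1=\dots=d_{i-1}=0$ and $d_i>0$. It has lead $0$ if its first nonzero coordinate is negative.

\begin{definition}
For a nonempty closed polyhedron $P$, let $I(P)$ be the set of all $i\in[n]$ such that the recession cone of $P$ contains a vector of lead $i$. For a region we apply this to its closure. For a sketch $K$, we put $\pc(K)=|I(K)|$.
\end{definition}

An echelon basis shows that $|I(Y)|=\dim Y$ for any affine subspace $Y$. For $u\in\R^{i-1}$, put
\[
P[u]=\{x_i\mid x\in P,\ (x_1,\dots,x_{i-1})=u\}.
\]
If $P[u]$ is nonempty, it is a closed interval, and it is unbounded above exactly when $i\in I(P)$. This is because a linear function is unbounded above on a polyhedron exactly when it is positive somewhere on the recession cone.

A \emph{cell} is a nonempty intersection of closed half-spaces bounded by hyperplanes of $\A$. There are finitely many cells. They include the flats of $\A$ and the closures of the regions of all $\B\subseteq\A$.

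We define numbers $M_1,\dots,M_n$ and the \emph{apex} $v(P)$ of each cell $P$, one coordinate at a time. Suppose that $v_1(P),\dots,v_{i-1}(P)$ are known for all cells, and consider the intervals $P[v_1(P),\dots,v_{i-1}(P)]$. Choose $M_i$ greater than all their finite endpoints. Let $v_i(P)$ be the maximum of the interval belonging to $P$ if there is one, and $M_i$ otherwise. In both cases $v_i(P)$ lies in the interval. So the next intervals are nonempty, and at the end $v(P)\in P$.

Let $Q=\{x\mid x_i\leq M_i\text{ for all }i\}$.

\begin{lemma}\label{apex}
Let $P$ be a cell.
\begin{enumerate}
\item The apex $v(P)$ is the lexicographically greatest point of $P\cap Q$, and we have $I(P)=\{i\mid v_i(P)=M_i\}$.
\item Let $v\in P$, and let $C=\{d\mid v+\varepsilon d\in P\text{ for small }\varepsilon>0\}$ be the tangent cone at $v$. Then $v=v(P)$ if and only if $v_i=M_i$ for all $i\in I(C)$. In that case $I(C)=I(P)$.
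\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from the construction. For (2), note that $i\in I(C)$ if and only if $v_i$ is not the maximum of $P[v_1,\dots,v_{i-1}]$. When $v=v(P)$, this happens exactly when the interval is unbounded above, and then $v_i=M_i$. This gives one implication and the equality $I(C)=I(P)$.

Conversely, let $v_i=M_i$ for all $i\in I(C)$, and suppose that $v$ and $v(P)$ agree in their first $i-1$ coordinates. If $i\notin I(C)$, then $v_i$ is the maximum of the interval, so $v_i=v_i(P)$. If $i\in I(C)$, then the interval contains $v_i=M_i$. By the choice of $M_i$ it is unbounded above, so again $v_i=v_i(P)$.
\end{proof}

\subsection{Codes}

Suppose that the chambers are totally ordered. For $\G\subseteq\A_0$, call a chamber \emph{$\G$-normal} if it is the first chamber in its region of $\G$.

\begin{definition}
The order is \emph{admissible} if $I(w)=I(C)$ whenever $C$ is a region of a sub-arrangement of $\A_0$ and $w$ is the first chamber in $C$.

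A \emph{system of tests} assigns to each chamber $w$ a list of sets of the form $S(w,w')$, with $w'$ earlier than $w$, such that for every $\G\subseteq\A_0$ the chamber $w$ is $\G$-normal if and only if $\G$ meets every set in the list.
\end{definition}

Half of each condition is automatic. The inclusion $I(w)\subseteq I(C)$ always holds. If $\G$ misses $S(w,w')$ for an earlier $w'$, then $w$ is not $\G$-normal.

For the rest of this section, fix an admissible order and a system of tests. They are constructed in Sections \ref{typeC} and \ref{other}. For $\B\subseteq\A$ and $v\in\R^n$, put
\[
\B_v=\{H-v\mid H\in\B,\ v\in H\}\subseteq\A_0.
\]
For a chamber $w$, let $R_\B(v,w)$ be the region of $\B$ that contains $v+\varepsilon y$ for $y\in w$ and small $\varepsilon>0$.

\begin{definition}
A \emph{$\B$-code} is a pair $(v,w)$, consisting of a point and a chamber, such that $w$ is $\B_v$-normal and $v_i=M_i$ for all $i\in I(w)$.
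\end{definition}

\begin{proposition}\label{codes}
The map $(v,w)\mapsto R_\B(v,w)$ is a bijection from $\B$-codes to regions of $\B$. If $(v,w)$ is the code of $R$, then $v$ is the apex of $\overline R$ and $I(w)=I(R)$.
\end{proposition}

\begin{proof}
Let $R$ be a region and $v\in\overline R$. The tangent cone of $\overline R$ at $v$ is the closure of a region $C_v$ of $\B_v$. The pairs $(v,w)$ with $R_\B(v,w)=R$ are those with $v\in\overline R$ and $w\subseteq C_v$. For each such $v$, exactly one chamber $w\subseteq C_v$ is $\B_v$-normal, and admissibility gives $I(w)=I(C_v)$. By Lemma \ref{apex}(2), this pair is a code if and only if $v$ is the apex, and then $I(w)=I(R)$.
\end{proof}

\subsection{Canonical sketches}

Each sketch $K$ now has an $\A$-code $(v,w)$. Order the sketches by lexicographically decreasing apex, and break ties using the order on chambers. The \emph{tests of $K$} are the sets
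\[
\widetilde T=\{H\in\A\mid v\in H,\ H-v\in T\},
\]
where $T$ runs over the tests of $w$. Call $K$ \emph{$\B$-canonical} if $\B$ meets all of them.

\begin{theorem}\label{canonical}
Let $\B\subseteq\A$. Each region $R$ of $\B$ contains exactly one $\B$-canonical sketch $K$. It is the first sketch in $R$, and $I(K)=I(R)$. If $\B$ misses a test $\widetilde T$ of a sketch, then $|\widetilde T|$ moves, across the hyperplanes of $\widetilde T$, turn that sketch into an earlier one.
\end{theorem}

\begin{proof}
Let $K\subseteq R$ have $\A$-code $(v,w)$, so that $R=R_\B(v,w)$. The sketch $K$ is $\B$-canonical if and only if $w$ is $\B_v$-normal, that is, if and only if $(v,w)$ is a $\B$-code. By Proposition \ref{codes}, at most one sketch in $R$ has this property, and it satisfies $I(K)=I(w)=I(R)$.

Suppose that $\B$ misses $\widetilde T$, where $T=S(w,w')$ and $w'$ is earlier than $w$. Put $K'=R_\A(v,w')$. Then $S(K,K')=\widetilde T$, so $K'$ is reached from $K$ by $|\widetilde T|$ moves. Since $v\in\overline{K'}\cap Q$, Lemma \ref{apex}(1) shows that the apex of $K'$ is lexicographically at least $v$. If it equals $v$, then the chamber in the code of $K'$ is the first one in the region of $\A_v$ containing $w'$, so it is earlier than $w$. In both cases $K'$ is earlier than $K$. In particular, the first sketch in $R$ is $\B$-canonical.
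\end{proof}

\section{Sub-arrangements of the type C arrangement}\label{typeC}

Let $\Phi=C_n$. The elements of $\pm[n]$ are called \emph{letters}, and for any $x\in\R^n$ we put $x_{-i}=-x_i$. The hyperplanes of $\A_0$ are $x_a=x_b$ for distinct letters $a,b$. We identify the chamber $x_{z_1}>x_{z_2}>\dots>x_{z_{2n}}$ with the word $z=z_1\cdots z_{2n}$. These are the \emph{symmetric words}: each letter occurs once, and $z_{2n+1-p}=-z_p$. They are the words of \cite[Section 3.1]{DM} read backwards.

Order the symmetric words lexicographically, using the following order on letters:
\[
n\prec -n\prec n-1\prec-(n-1)\prec\dots\prec1\prec-1.
\]

\begin{definition}
Let $z$ be a symmetric word. A position $q\in[2n]$ is \emph{active} if there is a position $p$ with
\[
p<q\leq 2n+1-p\qquad\text{and}\qquad z_q\prec z_p.
\]
In that case let $p(q)$ be the largest such $p$, and put
\[
T_q(z)=\{x_{z_r}=x_{z_q}\mid p(q)\leq r<q\}.
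\]
A \emph{positive record} of $z$ is a letter $i>0$ such that all letters before it have absolute value greater than $i$.
\end{definition}

There are at most $2n-1$ active positions, and $|T_q(z)|\leq2n-1$. The set $I(z)$ is the set of positive records. Indeed, a vector of lead $i$ in the closed chamber forces $i$ to come before $-i,\pm1,\dots,\pm(i-1)$. Conversely, if $z_p=i$ is a positive record, then $e_{z_1}+\dots+e_{z_p}$ is such a vector, where $e_{-j}=-e_j$.

\begin{example}
The only positive record of $z=(1,-3,2,-2,3,-1)$ is $1$. The active positions are $2,3,4,5$, with $p(2)=p(3)=p(4)=1$ and $p(5)=2$. For instance, $T_3(z)=\{x_1=x_2,\ x_2+x_3=0\}$.
\end{example}

\begin{proposition}\label{normal}
The sets $T_q(z)$, for $q$ active, form a system of tests.
\end{proposition}

\begin{proof}
Let $a=z_q$ and $p=p(q)$. Both $a$ and $-a$ occupy positions in $[p,2n+1-p]$. Delete them, and reinsert them so that $a$ is in position $p$ and $-a$ is in position $2n+1-p$. The new word $z'$ is symmetric. It agrees with $z$ before position $p$, so it is earlier than $z$. Any hyperplane separating $z$ from $z'$ can be written as $x_c=x_a$, and the letters $c$ whose order relative to $a$ has changed are $z_p,\dots,z_{q-1}$. Hence $S(z,z')=T_q(z)$.

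Now suppose that an earlier word $z''$ lies in the same region of $\G$ as $z$. Let $p$ be the first position where they differ, and write $z''_p=z_q$. By symmetry the words also agree after position $2n+1-p$. So $p<q\leq2n+1-p$ and $z_q\prec z_p$. Thus $q$ is active and $p(q)\geq p$. The letters $z_p,\dots,z_{q-1}$ come before $z_q$ in $z$ and after it in $z''$. Therefore $\G$ misses $T_q(z)$.
\end{proof}

The next result is the reason for putting letters of large absolute value first.

\begin{proposition}\label{admC}
This order on chambers is admissible.
\end{proposition}

\begin{proof}
Let $z$ be the first word in a region $C$ of $\G\subseteq\A_0$, and let $d\in\overline C$ have lead $i\in[n]$. Let $p$ be the first position with $|z_p|\leq i$. We must show that $z_p=i$.

Suppose not. Then $z_p=-i$ or $|z_p|<i$, so $d_{z_p}\leq0$. The letter $i$ occupies a position in $(p,2n+1-p]$, and $d_i>0$. So there is a first position $q>p$ with $d_{z_q}>0$, and $q\leq2n+1-p$. Since $d$ has lead $i$, either $z_q=i$ or $|z_q|>i$. In both cases $z_q\prec z_p$. Hence $q$ is active and $p(q)\geq p$.

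For $p(q)\leq r<q$, we have $d_{z_r}\leq0<d_{z_q}$, whereas $x_{z_r}>x_{z_q}$ on the chamber $z$. Both $d$ and this chamber lie in $\overline C$, so the hyperplane $x_{z_r}=x_{z_q}$ is not in $\G$. Thus $\G$ misses $T_q(z)$, contradicting Proposition \ref{normal}.
\end{proof}

The first word in a region $C$ can be found greedily. The inequalities of $C$ require certain letters to come before others. Choose the $\prec$-least letter that is not required to follow another one, put it first and its negative last, and repeat with the remaining letters.

\section{Deformations of classical type}\label{classical}

In this section $\A$ consists of hyperplanes $x_a-x_b=s$, where $a,b$ are distinct letters and $s$ is a real number with $|s|\leq m$. We allow $b=-a$, so every deformation of classical type has this form for some $m$.

\subsection{An explicit bijection}

A cell $P$ is given by inequalities $x_a-x_b\leq\delta(a,b)$, where $\delta(a,b)=\delta(-b,-a)\in[-m,m]\cup\{\infty\}$. View $\delta(a,b)$ as the weight of an arc from $a$ to $b$, and let $D(a,b)$ be the least weight of a directed path from $a$ to $b$. There are no negative cycles, since $P\neq\emptyset$. So the finite values of $D$ have absolute value at most $(2n-1)m$.

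\begin{lemma}\label{paths}
We may take $M_i=i(2mn+1)$. The apex $v$ of $P$ is then given by
\[
v_i=\min\Big(\big\{M_i,\ \tfrac12D(i,-i)\big\}\cup\{v_b+D(i,b)\mid 0<|b|<i\}\Big).
\]
\end{lemma}

\begin{proof}
We use the standard device of doubling the variables (see \cite{Min}). Consider the system $y_a-y_b\leq\delta(a,b)$ in $2n$ independent unknowns. Eliminating unknowns one at a time shows that values $y_a$ for $a\in\pm[i]$ extend to a solution if and only if $y_a-y_b\leq D(a,b)$ for all $a,b\in\pm[i]$. If $(y_a)$ is a solution, then so are $(-y_{-a})$ and the average of the two, and the average is a point of $P$. Hence the projection of $P$ to the first $i$ coordinates is given by $x_a-x_b\leq D(a,b)$ for $a,b\in\pm[i]$.

It follows that $P[v_1,\dots,v_{i-1}]$ is defined by the upper bounds $\frac12D(i,-i)$ and $v_b+D(i,b)$ and the lower bounds $-\frac12D(-i,i)$ and $v_b-D(b,i)$, for $0<|b|<i$. Put $M_0=0$ and assume inductively that $|v_j|\leq M_j$ for $j<i$. The finite bounds then have absolute value at most $M_{i-1}+(2n-1)m<M_i$. So $M_i$ is a valid choice, the formula holds, and $|v_i|\leq M_i$.
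\end{proof}

\begin{theorem}\label{explicit}
Let $\B$ be any finite set of hyperplanes $x_a-x_b=s$ with $|s|\leq m$. The regions of $\B$ are in bijection with the pairs $(v,z)$, where $v\in\R^n$ and $z$ is a symmetric word, such that the following hold.
\begin{enumerate}
\item For each positive record $i$ of $z$, we have $v_i=i(2mn+1)$.
\item For each active position $q$, there is an $r$ with $p(q)\leq r<q$ such that $\B$ contains the hyperplane $x_{z_r}-x_{z_q}=v_{z_r}-v_{z_q}$.
\end{enumerate}
The region of $(v,z)$ is the one containing $v+\varepsilon\sum_{p=1}^n(n+1-p)e_{z_p}$ for small $\varepsilon>0$.
\end{theorem}

\begin{proof}
By Propositions \ref{normal} and \ref{admC} and Lemma \ref{paths}, these pairs are the $\B$-codes. Apply Proposition \ref{codes}.
\end{proof}

We will see in Section \ref{stats} that exactly $c_j(\B)$ of these pairs have $j$ positive records.

\begin{example}
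Let $\B=\{x_1=0,\ x_2=0,\ x_1+x_2=1,\ x_1-x_2=1\}$ and $m=1$. Then $\chi_\B(t)=t^2-4t+5$, and the ten codes are as follows.
\begin{center}
\begin{tabular}{ccc}
\toprule
$(z_1,z_2)$ & $v$ & positive records\\
\midrule
$(2,1)$ & $(5,10)$ & $1,2$\\
$(2,-1)$ & $(0,10)$ & $2$\\
$(-2,1)$ & $(5,-4),\ (5,0),\ (5,4)$ & $1$\\
$(-2,-1)$ & $(0,-1),\ (0,0),\ (0,1)$ & none\\
$(-1,2)$ & $(1,0)$ & none\\
$(-1,-2)$ & $(1,0)$ & none\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

\subsection{Non-nesting partitions}

Let $\A=\Cat^m(C_n)$. We recall the partition attached to a sketch $K$ in \cite[Section 4.1]{DM}. Take $x\in K$. For each letter $a$, mark the points $x_a-\frac m2+s$ for $s=0,\dots,m$ on the real line, join consecutive ones by arcs, and label this block $a$. The order type of the diagram is the \emph{labeled symmetric $m$-non-nesting partition} of $K$.

The tests of $K$ can be computed from the diagram. The weight $\delta(a,b)$ is the least value of $s'-s$ such that point number $s$ of block $a$ lies to the left of point number $s'$ of block $b$, and it is $\infty$ if there is no such pair. Lemma \ref{paths} gives the apex $v$. The word $z$ comes from the greedy rule, where $b$ must come before $a$ whenever $v_a-v_b=\delta(a,b)$. The tests are then
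\[
\A\cap\{x_{z_r}-x_{z_q}=v_{z_r}-v_{z_q}\mid p(q)\leq r<q\},\qquad q\text{ active}.
\]
All hyperplanes in such a test involve $x_{z_q}$. So, by Theorem \ref{canonical}, a partition that is not $\B$-canonical can be made earlier, without leaving its region of $\B$, by relocating one block and its mirror image.

\begin{example}
Let $n=2$ and $m=1$, and let the labels of $K$, from left to right, be
\[
-1\quad {-2}\quad 2\quad {-1}\quad\big|\quad 1\quad {-2}\quad 2\quad 1.
\]
This sketch is the triangle $2x_1>1$, $x_2>0$, $x_1+x_2<1$. Its code is $v=(1,0)$ and $z=(-1,2,-2,1)$. Its tests are
\[
\{x_1+x_2=1\},\qquad\{x_1-x_2=1,\ x_2=0\},\qquad\{x_1+x_2=1,\ x_1-x_2=1\}.
\]
So $K$ is $\B$-canonical exactly when $\B$ contains $x_1+x_2=1$ and at least one of $x_1-x_2=1$ and $x_2=0$. Note that $x_1-x_2=1$ is not a wall of $K$.
\end{example}

\section{Deformations of other types}\label{other}

Now let $\Phi$ be any finite root system, crystallographic or not. The closed faces of $\A_0$ are simplicial cones. We represent each one-dimensional face by a nonzero vector in it, called a \emph{ray}.

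\begin{lemma}\label{face}
If $F$ is a closed face of $\A_0$, then $I(F)$ is the set of nonzero leads of the rays of $F$.
\end{lemma}

\begin{proof}
Write a vector $d\in F$ of lead $i\in[n]$ as a positive combination of some rays of $F$. No coordinate takes both signs on $F$, because the coordinate hyperplanes belong to $\A_0$. So $x_1,\dots,x_{i-1}$ vanish on all the rays used, and $x_i$ is positive on one of them. The other inclusion is clear.
\end{proof}

Order the rays by decreasing lead, breaking ties in any fixed way. List the rays $u_1,\dots,u_n$ of each chamber in this order, and order the chambers lexicographically by their lists.

\begin{definition}
Let $w$ be a chamber with list $u_1,\dots,u_n$. Let $u$ be a ray that is not in this list and comes before $u_n$, and let $u_1,\dots,u_{j-1}$ be the rays of $w$ that come before $u$. We call $u$ a \emph{rival} of $w$ if $u_1,\dots,u_{j-1},u$ are rays of a common chamber. In that case, let $T_u(w)$ be the set of hyperplanes of $\A_0$ that have $u$ and $w$ strictly on opposite sides.
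\end{definition}

\begin{proposition}\label{admall}
The sets $T_u(w)$, for $u$ a rival of $w$, form a system of tests, and the order is admissible.
\end{proposition}

\begin{proof}
Let $u$ be a rival of $w$, and put $g=u_1+\dots+u_{j-1}+u$. Let $w'$ be the chamber containing $g+\varepsilon y$ for $y\in w$ and small $\varepsilon>0$. Then $u_1,\dots,u_{j-1},u$ are rays of $w'$, so $w'$ is earlier than $w$. Let $\alpha$ be a root that is positive on $w$. If $(\alpha,u)\geq0$, then $(\alpha,g)\geq0$, so $\alpha$ is positive on $w'$. If $(\alpha,u)<0$, then $\alpha$ is negative on $w'$, since $u$ is a ray of $w'$. Hence $S(w,w')=T_u(w)$.

Suppose that an earlier chamber $w''$ lies in the same region of $\G$ as $w$. The first entry $u$ of its list that differs from the corresponding entry for $w$ is a rival of $w$. Since $T_u(w)\subseteq S(w,w'')$, the arrangement $\G$ misses $T_u(w)$. This proves the first claim.

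For admissibility, let $w$ be the first chamber in a region $C$ of $\G$, and let $d\in\overline C$ have lead $i\in[n]$. Suppose that no ray of $w$ has lead $i$. Let $u_1,\dots,u_{j-1}$ be the rays of $w$ with lead greater than $i$. They lie in the hyperplane $x_1=0$, so $j\leq n$. The point $u_1+\dots+u_{j-1}+\varepsilon d$ lies in $\overline C$ and has lead $i$. Let $F\subseteq\overline C$ be the smallest closed face containing it. For small $\varepsilon>0$, the face $F$ contains $u_1+\dots+u_{j-1}$, so $u_1,\dots,u_{j-1}$ are rays of $F$. By Lemma \ref{face}, $F$ also has a ray $u$ of lead $i$. This ray is a rival of $w$, and $\G$ misses $T_u(w)$ because $u\in\overline C$. This contradicts the choice of $w$.
\end{proof}

Theorem \ref{canonical} therefore applies to every deformation of every reflection arrangement. A sketch has at most one test for each ray, and each test has at most $|\A_0|$ elements. Using the order of Section \ref{typeC} in type $C$, we have proved parts (1) and (3) of Theorem \ref{main}.

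\section{Statistics on regions via deletion and restriction}\label{stats}

\subsection{The characteristic polynomial}

The exponential formula used in \cite{DM} needs a sequence of arrangements with a common structure. We argue by induction on the number of hyperplanes instead.

\begin{proposition}\label{count}
For every $\B\subseteq\A$, exactly $c_j(\B)$ regions $R$ of $\B$ satisfy $|I(R)|=j$.
\end{proposition}

\begin{proof}
Let $Y$ be a flat of $\A$, and write $Y_S=Y\cap\bigcap S$. Put
\[
f(Y,\B)=\sum_Pt^{|I(P)|},\qquad
g(Y,\B)=\sum_{S\subseteq\B,\ Y_S\neq\emptyset}(-1)^{|S|+\dim Y-\dim Y_S}\,t^{\dim Y_S}.
\]
Here $P$ runs over the cells $Y\cap\overline R$, where $R$ is a region of $\B$ that meets $Y$. By \eqref{whitney}, we have $g(\R^n,\B)=(-1)^n\chi_\B(-t)$. We prove that $f=g$ by induction on $|\B|$. For $\B=\emptyset$, both are $t^{\dim Y}$.

Let $H\in\B$ and $\B'=\B\setminus\{H\}$. If $Y\subseteq H$, both sides vanish. If $Y\cap H=\emptyset$, neither side changes when $H$ is deleted. In the remaining case $g(Y,\B)=g(Y,\B')+g(Y\cap H,\B')$, and we need the same recursion for $f$.

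Let $P$ be a cell counted by $f(Y,\B')$. If $H$ misses its relative interior, then $P$ is also counted by $f(Y,\B)$. Otherwise $H$ cuts $P$ into two cells $P^+,P^-$ counted by $f(Y,\B)$, and $P^0=P\cap H$ is counted by $f(Y\cap H,\B')$. Every term of these two sums arises once in this way. Name the halves so that $v(P)\in P^+$. By Lemma \ref{apex}(1), we have $v(P^+)=v(P)$.

The segment from $v(P^-)$ to $v(P)$ lies in $P\cap Q$ and contains a point $y\in P^0$. Since $v(P)$ is lexicographically at least $v(P^-)$, so is $y$. But $y\in P^-\cap Q$, so $y=v(P^-)$. Hence $v(P^-)=v(P^0)$. The apex of a cell determines its set $I$, so $I(P^+)=I(P)$ and $I(P^-)=I(P^0)$. This gives the recursion.
\end{proof}

By Theorem \ref{canonical}, the canonical sketch $K$ of a region $R$ has $\pc(K)=|I(R)|$. This proves part (2) of Theorem \ref{main}. In the same way, Proposition \ref{codes} gives the statement made after Theorem \ref{explicit}.

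\subsection{Compartments}

Let $\Phi$ be crystallographic and $\A=\Cat^m(\Phi)$. Let $K$ be a sketch. Let $\beta_1,\dots,\beta_n$ be the simple roots of the chamber that contains $K$, and let $\omega_1,\dots,\omega_n$ be the dual basis.

\begin{proposition}\label{pcformula}
The number $\pc(K)$ is the number of distinct nonzero leads among the vectors $\omega_j$ such that $(\beta_j,x)>m$ on $K$.
\end{proposition}

\begin{proof}
The recession cone of $\overline K$ lies in the closed chamber. If $(\beta_j,x)<m$ on $K$, then $\beta_j$ vanishes on this cone. Suppose that $(\beta_j,x)>m$ on $K$. Every root $\alpha$ with $(\alpha,\omega_j)>0$ then satisfies $(\alpha,x)\geq(\beta_j,x)>m$ on $K$. So moving in the direction $\omega_j$ crosses no hyperplane of $\A$. Thus the recession cone is spanned by the stated vectors, and Lemma \ref{face} applies.
\end{proof}

This describes the statistic in all crystallographic types. To interpret it in type $C$, we recall some terms from \cite[Section 6.2]{DM}. Cutting the diagram of $K$ at every gap that no arc covers breaks it into \emph{interlinked pieces}. The pieces lying entirely to the right of the center form the \emph{unbounded part}. Reading it from left to right, the first \emph{compartment} ends with the piece that contains the label of least absolute value. The later compartments are formed from the remaining pieces in the same way.

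\begin{corollary}
For $\A=\Cat^m(C_n)$, the number $\pc(K)$ counts the compartments of $K$ whose label of least absolute value is positive.
\end{corollary}

\begin{proof}
Let $x_{a_1}>\dots>x_{a_{2n}}$ on $K$. For $j\in[n]$ we have $(\beta_j,x)=x_{a_j}-x_{a_{j+1}}$, and $\omega_j$ is a positive multiple of $e_{a_1}+\dots+e_{a_j}$. The inequality $(\beta_j,x)>m$ says that the blocks $a_1,\dots,a_j$ make up a final run of pieces of the unbounded part. The lead of $\omega_j$ is the label of least absolute value in this run if that label is positive, and it is $0$ otherwise. The least labels of the final runs are exactly the least labels of the compartments.
\end{proof}

\begin{remark}\label{convention}
In \cite{DM}, a compartment is called positive when its last label is positive. Negate all labels in each compartment where the two conventions disagree, and do the same in its mirror image. This is an involution on sketches that exchanges the two statistics. So we recover their theorem for $\Cat^m(C_n)$.

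Their convention does not extend to all sub-arrangements. Take $n=2$, $m=1$ and $\B=\{x_1+x_2=-1,0,1\}$, so that $c_0(\B)=0$. In the region $-1<x_1+x_2<0$, block $1$ is interlinked with block $-2$ and ends before it. The same holds for blocks $2$ and $-1$. So no sketch in this region has a compartment that ends in a positive label, and no choice of representatives gives the right distribution.
\end{remark}

\subsection{The coboundary polynomial}

The \emph{coboundary polynomial}, which is equivalent to the Tutte polynomial, is
\[
\overline\chi_\B(t,y)=\sum_{S\subseteq\B,\ \bigcap S\neq\emptyset}(y-1)^{|S|}\,t^{\dim\bigcap S}.
\]
Since the tests do not depend on $\B$, we can average over sub-arrangements, as in \cite{Ard}. Let $\T(K)$ be the set of tests of $K$.

\begin{corollary}\label{cob}
For every $\B\subseteq\A$,
\[
\overline\chi_\B(t,y)=\sum_{K}(-1)^{n-\pc(K)}\,t^{\pc(K)}\sum_{J\subseteq\T(K)}(-1)^{|J|}\,y^{|\B\cap\bigcup J|},
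\]
where $K$ runs over the $\B$-canonical sketches.
\end{corollary}

\begin{proof}
It suffices to treat $0<y<1$. Form $\B'\subseteq\B$ by deleting each hyperplane independently with probability $y$. By \eqref{whitney}, the expected value of $\chi_{\B'}(t)$ is $\overline\chi_\B(t,y)$. Only $\B$-canonical sketches can be $\B'$-canonical. By inclusion and exclusion, the inner sum is the probability that $K$ is $\B'$-canonical. Now apply Theorem \ref{main}(2) to $\B'$.
\end{proof}

\section{The number of moves}\label{moves}

Call a total order on the sketches \emph{$k$-local} if the following holds for every $\B\subseteq\A$: a sketch that is not first in its region of $\B$ can be turned into an earlier sketch by at most $k$ moves. Let $k(\A)$ be the least $k$ for which a $k$-local order exists. The next result completes the proof of Theorem \ref{main}.

\begin{theorem}\label{local}
Let $n\geq2$. Let $\E$ be the reflection arrangement of type $A_{n-1}$, $D_n$ or $C_n$ in $\R^n$, and let $\A$ be a deformation of $\E$ that contains $\E$. Then, respectively,
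\[
k(\A)=n-1,\qquad 2n-3\leq k(\A)\leq2n-2,\qquad 2n-2\leq k(\A)\leq2n-1.
\]
\end{theorem}

\begin{proof}
For the upper bounds, use Theorem \ref{canonical} with the order of Section \ref{typeC}. The hyperplanes of a test pass through one point and involve one common coordinate. In the three cases there are at most $n-1$, $2n-2$ and $2n-1$ such hyperplanes.

For the lower bounds, take any total order on the sketches. Order the regions of $\E$ according to the first sketch that each contains. For a region $w$ of $\E$, let $\mathcal M(w)$ be the family of inclusion-minimal sets among the $S(w,w')\subseteq\E$ with $w'$ earlier than $w$. For $\G\subseteq\E$, the number $r(\G)$ counts those $w$ for which $\G$ meets every member of $\mathcal M(w)$.

We claim that the members of some $\mathcal M(w)$ cover $\E$. Otherwise, each $w$ has a hyperplane whose presence in $\G$ does not affect whether $w$ is counted. This gives $\sum_{\G\subseteq\E}(-1)^{|\G|}r(\G)=0$. On the other hand, \eqref{whitney} and Theorem \ref{zas} give $r(\G)=\sum_{S\subseteq\G}(-1)^{|S|-\rank S}$, and hence
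\[
\sum_{\G\subseteq\E}(-1)^{|\G|}r(\G)=\sum_{S\subseteq\E}(-1)^{|S|-\rank S}\sum_{S\subseteq\G\subseteq\E}(-1)^{|\G|}=(-1)^{\rank\E}\neq0.
\]
This proves the claim. Fix such a $w$. After a change of coordinates by an element of the reflection group, we may assume that $w$ contains the point $(n,n-1,\dots,1)$.

In type $A$, let $H$ be the hyperplane $x_1=x_n$. For $1<j<n$ we have $x_1-x_n=(x_1-x_j)+(x_j-x_n)$. On any region $w'$ beyond $H$, one of these two terms is negative for each $j$. Counting $H$ as well, we get $|S(w,w')|\geq n-1$.

In types $D$ and $C$, let $H$ be the hyperplane $x_1+x_2=0$. The $2(n-2)$ decompositions
\[
x_1+x_2=(x_1\pm x_j)+(x_2\mp x_j),\qquad 3\leq j\leq n,
\]
involve distinct hyperplanes, and all their terms are positive on $w$. So $|S(w,w')|\geq2n-3$ for any $w'$ beyond $H$. In type $C$, one of $x_1,x_2$ is also negative on $w'$, which gives $2n-2$.

Choose $T\in\mathcal M(w)$ with $H\in T$, and put $\B=\E\setminus T$. Let $K$ be the first sketch in $w$. Its region of $\B$ contains an earlier region of $\E$, so $K$ is not first there. Any earlier sketch in that region of $\B$ lies in an earlier region $w'$ of $\E$ with $S(w,w')\subseteq T$. By minimality $S(w,w')=T$, so at least $|T|$ moves are needed to reach it. Since $H\in T$, the bounds above apply to $|T|$.
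\end{proof}

\section{Concluding remarks}

Theorem \ref{local} leaves two possible values for $k(\A)$ in types $C$ and $D$, and we have not decided between them. In the exceptional types, the lists of tests in Section \ref{other} do not grow with the deformation, but they are long. It would be good to have a normal form as short as the one in type $C$. We also do not know whether the tests of each sketch can be chosen pairwise disjoint. That would turn the inner sum in Corollary \ref{cob} into a product.

The sketches chosen in \cite{DM} for the Catalan arrangements also reveal which regions are bounded. Ours do not, since an unbounded region can have a bounded canonical sketch. This cannot be avoided if the number of moves is to be independent of $m$. In $\Cat^m(C_1)$, suppose that the first sketch of every unbounded region of every sub-arrangement is unbounded. Then the two half-lines must be the first two sketches, and they are $2m+1$ moves apart.

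Finally, Theorem \ref{explicit} gives a cancellation-free count for every classical deformation, but not a closed formula. It would be interesting to derive generating functions from it for particular families, such as the deformations of the threshold arrangement.

\end{document}
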